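\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,bbm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\one}{\mathbbm{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks

\title[Distribution-Free Stochastic Frontier Models]{Distribution-Free Identification of Stochastic Frontier Models with a Binary Endogenous Treatment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Programs that offer training or technology to farmers can raise output by moving the production frontier or by bringing producers closer to it. Stochastic frontier analysis usually separates these effects by specifying the distributions of noise and inefficiency. We show that this is unnecessary for identification. We let the frontier, the scale of the noise and the scale of inefficiency be unknown functions of covariates and of an endogenous binary treatment, and we leave both distributions unknown. If the ratio of the two scales takes at least three values, then the frontier, the level of inefficiency and both distributions are identified, under conditional independence and mild moment and support conditions. The noise need not be symmetric, and no covariate need be excluded from the frontier. Two values are not enough in general. A second theorem requires noise and inefficiency only to be uncorrelated, and so allows selection on the composite error. For homoskedastic noise and discrete covariates, we obtain a $\sqrt n$-consistent estimator of the effect of the treatment on inefficiency, and producer-level scores that avoid the logarithmic rates of deconvolution.
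\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Governments and development agencies spend heavily on programs meant to make small farms more productive. Such a program may give farmers a better technology, or it may help them make better use of the one they have. The two outcomes call for different policies, so an evaluation should be able to tell them apart. It must also deal with the fact that farmers choose whether to enroll, partly for reasons the analyst does not observe.

Stochastic Frontier Analysis (SFA) addresses the first problem by writing log output as a frontier, plus noise, minus a nonnegative inefficiency term \citep{als1977}. \citet{kts2009} let participation depend on inefficiency, and \citet{greene2010} lets it depend on noise. \citet{chen2020} treat an endogenous treatment through moment conditions, but do not obtain efficiency scores for individual producers. \citet{cpbw2023}, henceforth CPBW, allow dependence on both components and do obtain such scores. They use a Probit first stage, normal noise and folded normal inefficiency. \citet{cp2026} survey this literature.

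These models inherit the oldest objection to SFA, which is that the split between noise and inefficiency rests on distributions chosen for convenience \citep{schmidt1985}. CPBW find that a soil conservation program in El Salvador reduced inefficiency without significantly shifting the frontier. One would like to know whether data can support a conclusion of this kind without help from the assumed distributions.

The available answers restrict the model in other ways. One approach restricts the noise. \citet{svb2010} and \citet{ksv2015} take it to be normal, while \citet{fsv2020} take it to be symmetric and also restrict the law of inefficiency. In \citet{svz2017} and \citet{psvz2024}, symmetry reveals how the scale of inefficiency varies, but its level comes from a parametric law. A second approach works with the conditional mean of output. It needs parametric functions \citep{slv1994,ws2002} or a covariate that shifts inefficiency alone \citep{pwk2017,cp2024}, and it does not deliver the distribution of inefficiency. More recently, \citet{bmg2025} use panel data to separate the two components, and \citet{ar2026} bound efficiency near a parametric benchmark.

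We keep the \emph{scaling property} used by CPBW, under which covariates and the treatment multiply a basic inefficiency term by a scale function. We give the noise its own scale function, as in \citet{hadri1999}. The frontier, the two scale functions and all distributions are unknown. Our main result, Theorem \ref{thm:main}, is that this model is identified as soon as the ratio of the two scale functions takes three values. Apart from conditional independence and a valid instrument, we only need first moments, noise that is unbounded above, and inefficiency that is not constant and comes arbitrarily close to zero. A binary treatment and one binary covariate can therefore be enough. We show by example that the number three cannot be lowered. To our knowledge, the result is new even when the treatment is exogenous.

Like CPBW, the main theorem takes noise and inefficiency to be independent given the first-stage error. This generally fails if producers select on the composite error itself, the case raised by \citet{pk2014}. Theorem \ref{thm:dep} removes the assumption. With homoskedastic noise, a continuously varying scale function and positively skewed inefficiency, it is enough that noise and inefficiency are uncorrelated in the population. Two values of the propensity score then identify the model, including treatment effects for producers whom the instrument never moves.

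We then study estimation with homoskedastic noise and discrete covariates. The proportional effect of the treatment on inefficiency can be estimated at the rate $\sqrt n$ by solving one monotone equation. The same rate holds for the level of inefficiency and for the frontier effect if some determinant of inefficiency is excluded from the frontier. Without a restriction of this kind, we show that valid confidence sets for the frontier effect are unbounded. Finally, we express the score of \citet{jlms1982} in terms of observable distributions. Under normal noise, the density of inefficiency is typically estimated at a logarithmic rate \citep{hp2011}. The score suffers no such loss, and with an exogenous treatment its rate is almost $\sqrt n$.

Several of our tools are borrowed. We recover distributions of potential outcomes as in \citet{ir1997}, \citet{hv2005} and \citet{cl2009}. Applying a Mellin transform to an identity between linear forms is an idea of Linnik \citep[see][]{klr1973}, and our tail argument is in the spirit of \citet{dm2013}. With known scale functions, our model is a random coefficient regression \citep{bh1992}. The use of moments to find unknown projection directions, which underlies Theorem \ref{thm:dep}, comes from tomography \citep{bb2000}. The step that removes all shape and higher moment conditions from the main theorem is a monotonicity property of the Laplace transform of a nonnegative variable.

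Section \ref{sec:model} presents the model and the results. Section \ref{sec:counter} shows what fails when the main conditions are dropped, and Section \ref{sec:concl} concludes. Proofs are in Appendix \ref{sec:app}.

\section{A Stochastic Production Frontier with Unknown Distributions}\label{sec:model}

\subsection{Model}
Let $Y$ be log output, $Z\in\{0,1\}$ the treatment, and $X\in\mathcal X$ a vector of inputs and environmental variables. The model is
\begin{equation}\label{eq:model}
Y=m(X,Z)+\sigma(X,Z)V-g(X,Z)U_0 ,
\end{equation}
where $m$, $\sigma>0$ and $g>0$ are unknown functions. Inefficiency is $U=g(X,Z)U_0$. The effect of the treatment on the frontier is $m(x,1)-m(x,0)$, and its proportional effect on inefficiency is $g(x,1)/g(x,0)$.

We call a pair $c=(x,z)$ a \emph{cell}, and write $m_c$, $\sigma_c$ and $g_c$ for the values of the three functions there. The potential output and the signal-to-noise ratio in cell $c$ are
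\[
Y_c=m_c+\sigma_cV-g_cU_0,\qquad \lambda_c=g_c/\sigma_c .
\]
Participation depends on $X$, on instruments $W$, and on an unobservable $\eta$.

\begin{assumption}\label{ass:basic}\hfill
\begin{itemize}
\item[(i)] $(X,W)\indep(V,U_0,\eta)$.
\item[(ii)] $Z=\one(\eta\le P(X,W))$, where $\eta$ is uniform on $(0,1)$ and $P$ is an unknown function with values in $[0,1]$.
\item[(iii)] $U_0\ge0$, and both $U_0$ and $\max(V,0)$ have finite means.
\end{itemize}
\end{assumption}

Uniformity of $\eta$ is a normalization, which makes $P$ the propensity score. The model of CPBW has constant $\sigma$, parametric $m$, $g$ and $P$, and normal and folded normal laws for $V$ and $U_0$ given $\eta$. Their folded normal law depends only on the absolute value of the Probit error, so the most eager and the most reluctant producers are equally inefficient. No such restriction is imposed here.

\subsection{Identification}
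A \emph{structure} $\theta$ consists of $m$, $\sigma$, $g$, $P$ and the law of $(V,U_0,\eta)$. We mark the elements of a second structure with a tilde. Two structures are \emph{observationally equivalent} if they imply the same law of $(Y,Z)$ given $(X,W)=(x,w)$ at every possible value $(x,w)$. They then share the same $P$.

We begin with a result that does not involve selection. It describes what the marginal laws of the $Y_c$ reveal.

\begin{proposition}\label{prop:core}
Let $V\indep U_0$ and $\tilde V\indep\tilde U_0$, and let both pairs satisfy Assumption \ref{ass:basic}(iii). Suppose that
\[
m_c+\sigma_cV-g_cU_0\eqd\tilde m_c+\tilde\sigma_c\tilde V-\tilde g_c\tilde U_0
\]
for every $c$ in a set $\mathcal C$ of cells.
\begin{itemize}
\item[(i)] If $V$ is unbounded above, then $\tilde\sigma/\sigma$ is constant on $\mathcal C$.
\item[(ii)] If $\tilde\sigma=\sigma$, $U_0$ is not constant, and $\lambda$ takes at least three values on $\mathcal C$, then $\tilde g/g$ is constant on $\mathcal C$.
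\item[(iii)] If $\tilde\sigma=\sigma$, $\tilde g=g$, and $\lambda$ takes at least two values on $\mathcal C$, then there are constants $\alpha$ and $\beta$ such that
\[
\tilde V\eqd V+\alpha,\qquad \tilde U_0\eqd U_0+\beta,\qquad \frac{m_c-\tilde m_c}{\sigma_c}=\alpha-\lambda_c\beta\quad\text{for all }c\in\mathcal C .
\]
\end{itemize}
\end{proposition}

A constant factor in a scale function can be absorbed in the variable it multiplies, so the three parts can be applied one after another. If the noise has mean zero and zero is in the support of inefficiency, then $\alpha=\beta=0$. The proposition thus identifies the whole model when the treatment is exogenous. For an endogenous treatment, we apply it at a given value of $\eta$.

\begin{assumption}\label{ass:control}
There is a nonempty open interval $I\subseteq(0,1)$ such that:
\begin{itemize}
\item[(i)] for each $x$, the closure of the set of values of $P(x,\cdot)$ contains $I$;
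\item[(ii)] $V\indep U_0\mid\eta=p$ for almost every $p\in I$;
\item[(iii)] $\Pr(U_0<\epsilon,\ \eta\in I)>0$ for every $\epsilon>0$.
\end{itemize}
\end{assumption}

\begin{assumption}\label{ass:three}\hfill
\begin{itemize}
\item[(i)] For all $p$ in a subset of $I$ of positive measure, $V$ is unbounded above and $U_0$ is not constant, given $\eta=p$.
\item[(ii)] The function $\lambda$ takes at least three values on $\mathcal X\times\{0,1\}$.
\end{itemize}
\end{assumption}

The interval $I$ may be arbitrarily short, so the instrument does not need a large support. Assumption \ref{ass:control}(ii) is the conditional independence used by CPBW. Assumption \ref{ass:control}(iii) says that the frontier is attainable in the limit; \citet{bmg2025} call a condition of this kind assignment at the frontier.

\begin{theorem}\label{thm:main}
Let $\theta$ satisfy Assumptions \ref{ass:basic}--\ref{ass:three}. Let $\tilde\theta$ be an observationally equivalent structure that satisfies Assumptions \ref{ass:basic} and \ref{ass:control} with the same $I$. Then there are constants $a,b>0$ and $k$ such that
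\[
\tilde\sigma=a\sigma,\qquad\tilde g=bg,\qquad\tilde m=m+k\sigma,
\]
and, for almost every $p\in I$, the law of $(a\tilde V+k,\,b\tilde U_0)$ given $\tilde\eta=p$ equals the law of $(V,U_0)$ given $\eta=p$.
\end{theorem}

The constants $a$ and $b$ fix the units of $V$ and $U_0$, and $k$ fixes the origin of $V$. None of them affects inefficiency. Hence $g(x,1)/g(x,0)$ is identified, and so is the joint law of the two potential outputs and the two potential inefficiencies given $\eta=p\in I$. The constant $k$ cancels from the frontier effect if the treatment leaves $\sigma$ unchanged. If $I=(0,1)$ and $E[V]=0$ is imposed, then $k=0$ and the entire structure is identified.

\begin{remark}
Let $\sigma$ be constant and $g=\exp(\delta_1S+\delta_2Z)$, where $S$ is a binary covariate. Then Assumption \ref{ass:three}(ii) holds whenever $\delta_1\delta_2\neq0$, even if $S$ also enters the frontier. The laws used by CPBW satisfy Assumptions \ref{ass:basic}, \ref{ass:control}(ii)--(iii) and \ref{ass:three}(i). Given an instrument as in Assumption \ref{ass:control}(i) and three values of $g$, their distributional assumptions are therefore overidentifying restrictions.
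\end{remark}

We next drop conditional independence. It is not plausible, for instance, when $\eta$ is a noisy signal of $V-U_0$.

\begin{assumption}\label{ass:dep}\hfill
\begin{itemize}
\item[(i)] $\sigma\equiv1$, the set $\mathcal X$ is connected, and $g(\cdot,0)$ and $g(\cdot,1)$ are continuous and not constant.
\item[(ii)] There are $p_0<p_1$ such that $P(x,\cdot)$ takes both values for each $x$.
\item[(iii)] $V$ and $U_0$ have finite third moments, $E[V]=0$, and $\Cov(V,U_0)=0$.
\item[(iv)] Given $p_0<\eta\le p_1$, the variable $U_0$ has a positive third central moment and has zero in its support.
\end{itemize}
\end{assumption}

As usual, producers with $\eta\le p_0$, $p_0<\eta\le p_1$ and $\eta>p_1$ are called always-takers, compliers and never-takers. Part (ii) holds for a continuous instrument if the ranges of $P(x,\cdot)$ share an interval. It also holds for a relevant binary instrument if take-up rates do not vary with $x$.

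\begin{theorem}\label{thm:dep}
Let two observationally equivalent structures satisfy Assumptions \ref{ass:basic} and \ref{ass:dep} with the same $p_0$ and $p_1$. Then $\tilde m=m$, and $\tilde g=bg$ for some $b>0$. Moreover, $(\tilde V,b\tilde U_0)$ and $(V,U_0)$ have the same law among always-takers, among compliers and among never-takers.
\end{theorem}

The theorem identifies the joint law of the potential outputs in the whole population. In particular, it identifies the average treatment effect and its split between the frontier and inefficiency. The compliers reveal the functions $m$ and $g$. Variation in $g$ then reveals the law of $(V,U_0)$ in the other two groups, although each of them is seen under only one treatment status.

\subsection{Estimation and Inference}\label{sec:est}
From now on $\sigma\equiv1$, as in CPBW, and we observe an iid sample of size $n$ from $(Y,X,Z,W)$. Let $\omega$ be an infinitely differentiable probability density with compact support in $I$. Write $\kappa_1$, $\kappa_2$ and $\kappa_3$ for the mean, the variance and the third central moment, and let
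\[
K_j(c)=\int\kappa_j(Y_c\mid\eta=p)\,\omega(p)\,dp,\qquad j=1,2,3 .
\]
Define $A_j$ and $B_j$ in the same way from $V$ and $U_0$. By Assumption \ref{ass:control}(ii),
\begin{equation}\label{eq:cum}
K_1(c)=m_c+A_1-B_1g_c,\qquad K_2(c)=A_2+B_2g_c^2,\qquad K_3(c)=A_3-B_3g_c^3 .
\end{equation}
Take three cells with $g_1<g_2<g_3$. If $B_3\ne0$, then $A=A_2$ solves
\begin{equation}\label{eq:root}
\frac{(K_2(3)-A)^{3/2}-(K_2(2)-A)^{3/2}}{(K_2(2)-A)^{3/2}-(K_2(1)-A)^{3/2}}=\frac{K_3(3)-K_3(2)}{K_3(2)-K_3(1)},\qquad A<K_2(1).
\end{equation}
We show in the Appendix that the left side is strictly increasing in $A$, so the root is unique. It gives
\begin{equation}\label{eq:ratio}
\frac{g_c}{g_{c'}}=\left(\frac{K_2(c)-A_2}{K_2(c')-A_2}\right)^{1/2}.
\end{equation}

We say that an \emph{exclusion restriction} holds if two known cells $a$ and $b$ have $m_a=m_b$ and $g_a\neq g_b$. In that case the weighted mean inefficiency $\mu_c=B_1g_c$ and the frontier differences are
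\begin{equation}\label{eq:level}
\mu_c=\frac{K_1(a)-K_1(b)}{g_b/g_c-g_a/g_c},\qquad m_c-m_{c'}=K_1(c)-K_1(c')+\mu_c-\mu_{c'} .
\end{equation}

With an exogenous treatment, each $K_j(c)$ is estimated by a sample moment. With an endogenous treatment, we use a one-step estimator with sample splitting \citep{newey1994,cher2018}. Let $W$ be scalar. For $c=(x,z)$, put $D=Z+z-1$ and
\[
\mathbf Y=(Z,DY,DY^2,DY^3)^\top,\qquad R(w)=(R_0,\dots,R_3)^\top(w)=E[\mathbf Y\mid X=x,W=w].
\]
A dot denotes a derivative in $w$. Then $R_0=P(x,\cdot)$ and $\dot R_j/\dot R_0=E[Y_c^j\mid\eta=P(x,w)]$. If $P(x,\cdot)$ increases through the support of $\omega$ on an interval $J_x$, a change of variable gives
\[
K_j(c)=\int_{J_x}G_j(R,\dot R)\,dw,\qquad G_j(R,\dot R)=\omega(R_0)\,\dot R_0\;\chi_j\!\left(\frac{\dot R_1}{\dot R_0},\frac{\dot R_2}{\dot R_0},\frac{\dot R_3}{\dot R_0}\right),
\]
where $\chi_j$ is the polynomial that expresses $\kappa_j$ in terms of raw moments. Let
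\[
\Delta_j(w)=\partial_RG_j(R,\dot R)-\frac{d}{dw}\partial_{\dot R}G_j(R,\dot R),
\]
and let $f_W(x,w)$ be the joint density of $(X,W)$. We estimate $R$ and $f_W$ on one half of the sample, and obtain $\hat\Delta_j$ by substituting $\hat R$ for $R$. We then add to $\int_{J_x}G_j(\hat R,\dot{\hat R})\,dw$ the average, over the other half, of
\begin{equation}\label{eq:infl}
\hat\zeta_i=\one(X_i=x,W_i\in J_x)\,\frac{\hat\Delta_j(W_i)^\top(\mathbf Y_i-\hat R(W_i))}{\hat f_W(x,W_i)} .
\end{equation}
Exchanging the halves and averaging the two results gives $\hat K_j(c)$.

Below, $\|\cdot\|_q$ is the largest supremum norm on $J_x$ of the derivatives of order at most $q$.

\begin{assumption}\label{ass:est}\hfill
\begin{itemize}
\item[(i)] $\mathcal X$ is finite, $E[V^6+U_0^6]<\infty$, $B_3\neq0$, and $g_1<g_2<g_3$.
\item[(ii)] For each cell, $J_x$ is a compact interval on which $f_W(x,\cdot)$ is continuous and positive, $R$ is twice continuously differentiable, and $\dot R_0>0$. The support of $\omega$ lies in the interior of $R_0(J_x)$.
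\item[(iii)] $\hat R$ is twice continuously differentiable, $\|\hat R-R\|_2=o_P(1)$, and $\|\hat R-R\|_1+\|\hat f_W-f_W\|_0=o_P(n^{-1/4})$.
\end{itemize}
\end{assumption}

Part (iii) is a rate condition of the usual kind, and it concerns only functions of one variable.

\begin{theorem}\label{thm:rootn}
Let $\sigma\equiv1$, and let Assumptions \ref{ass:basic}, \ref{ass:control} and \ref{ass:est} hold. Substitute $\hat K_j(c)$ for $K_j(c)$ in \eqref{eq:root}--\eqref{eq:level}.
\begin{itemize}
\item[(i)] With probability tending to one, \eqref{eq:root} has a unique root. The estimators of the ratios $g_c/g_{c'}$ are asymptotically linear, and hence jointly asymptotically normal at the rate $\sqrt n$.
\item[(ii)] Under an exclusion restriction, the same holds for the estimators of $\mu_c$ and $m_c-m_{c'}$.
\end{itemize}
\end{theorem}

Standard errors follow from \eqref{eq:infl} and the delta method. The theorem holds whether or not $U_0$ depends on $\eta$. It therefore covers the case $U_0\indep\eta$, in which the information matrix of CPBW is singular, without a preliminary test.

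\begin{remark}
A simple estimator is also available without conditional independence. Let $W$ be binary and satisfy Assumption \ref{ass:dep}(ii), and let $X$ be discrete and excluded from the frontier, so that $m(x,z)=m(z)$. Take all moments among compliers, assume that $\Var(U_0)>0$, and put $g_*=\Cov(V,U_0)/\Var(U_0)$. Eliminating $g_c$ between the mean and the variance of $Y_c$ gives
\[
\Var(Y_c)=\Var(V-g_*U_0)+\frac{\Var(U_0)}{(E[U_0])^2}\bigl(E[Y_c]-m(z)-E[V-g_*U_0]\bigr)^2 .
\]
Thus the pairs (mean, variance) lie on one parabola for the treated and on another for the untreated, and the frontier effect is the horizontal distance between the two. If $g$ takes three values in each arm, this distance is a smooth function of Wald ratios. It is then estimated at the rate $\sqrt n$ under finite fourth moments.
\end{remark}

\subsection{Technical Efficiency}
The joint law of $(U,Y,X,Z,W)$ is identified by Theorem \ref{thm:main} when $I=(0,1)$, and by Theorem \ref{thm:dep} when the instrument is binary. So are the scores $E[U\mid Y,X,Z,W]$ of \citet{jlms1982} and $E[e^{-U}\mid Y,X,Z,W]$ of \citet{bc1988}. We now give a formula for the first score that can be estimated without deconvolution. It plays the role of Tweedie's formula \citep{efron2011} when the law of the noise is unknown. \citet{gaillac2024} has a different formula of this type for random coefficients on observed continuous regressors.

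Fix a cell $c$ and a distribution $\Pi$ for $\eta$, and let $S(y)=E[g_cU_0\mid Y_c=y]$ when $\eta$ is drawn from $\Pi$. For a participant with propensity score $\bar p$, the relevant $\Pi$ is uniform on $(0,\bar p)$. For a non-participant, it is uniform on $(\bar p,1)$. Choose cells $h$ and $l$ with $g_h\ge g_c$ and $g_h>g_l$, and put $\rho=g_c/g_h$ and $r=g_l/g_h$. Let $\varphi_c(t\mid p)$ be the characteristic function of $Y_c$ given $\eta=p$, let $\psi_c=\varphi_c'/\varphi_c$, and define
\begin{gather*}
\Lambda(t\mid p)=\rho\sum_{j\ge0}r^j(\psi_h-\psi_l)(\rho r^jt\mid p),\\
f(y)=\frac1{2\pi}\iint e^{-ity}\varphi_c(t\mid p)\,dt\,d\Pi(p),\\
N(y)=\frac i{2\pi}\iint e^{-ity}\varphi_c(t\mid p)\Lambda(t\mid p)\,dt\,d\Pi(p).
\end{gather*}
A similar telescoping over dilations appears in \citet{belo2003}.

\begin{assumption}\label{ass:score}
There are $C,\nu>0$ such that the following holds given $\eta=p$, for $\Pi$-almost every $p$. The variables $V$ and $U_0$ are independent, their second moments are at most $C$, and their characteristic functions satisfy, for all $|s|\le|t|$,
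\begin{gather*}
0<|\varphi_V(t)|\le C\min\{|\varphi_V(s)|,\ \exp(-|t|^{1/\nu})\},\\
|\varphi_V'(t)|+|\varphi_V''(t)|\le C(1+|t|)^\nu|\varphi_V(t)|,\qquad |\varphi_U(t)|\ge C^{-1}(1+|t|)^{-\nu}.
\end{gather*}
\end{assumption}

For a given $p$, these bounds hold for normal or logistic noise, and for half-normal, exponential or gamma inefficiency. The estimator does not use $C$ or $\nu$.

Let $T_n=\exp\{(\log n)^{1/3}\}$ and $M_n=\exp\{(\log n)^{1/2}\}$. Start from estimators $\hat r>0$, $\hat\rho\in(0,1]$ and $\hat\varphi_d$ for $d\in\{c,h,l\}$. Let $\hat\psi_d$ be the projection of $\hat\varphi_d'/\hat\varphi_d$ on the complex disc of radius $M_n$ about zero, with $\hat\psi_d=0$ where $\hat\varphi_d=0$. Define $\hat f$ and $\hat N$ by substitution, integrating over $|t|\le T_n$. The error of the first step is
\[
e_n(p)=\max_{d\in\{c,h,l\}}\ \sup_{|t|\le T_n}\bigl\{|\hat\varphi_d-\varphi_d|(t\mid p)+|\hat\varphi_d'-\varphi_d'|(t\mid p)\bigr\}.
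\]

\begin{theorem}\label{thm:score}
Let $\sigma\equiv1$, and let Assumptions \ref{ass:basic} and \ref{ass:score} hold.
\begin{itemize}
\item[(i)] Wherever $f(y)>0$,
\begin{equation}\label{eq:score}
S(y)=\frac{N(y)}{f(y)}+\frac{\rho\,(m_h-m_l)}{1-r}.
\end{equation}
\item[(ii)] Suppose that $\int e_n\,d\Pi+|\hat\rho-\rho|+|\hat r-r|=O_P(\epsilon_n)$, where $n^{-1/2}\le\epsilon_n\le n^{-\delta}$ for some $\delta>0$ and all large $n$. Then
\[
\hat N/\hat f-N/f=O_P(M_n^3\epsilon_n)=O_P(n^{o(1)}\epsilon_n),
\]
uniformly on any set on which $f$ is bounded away from zero.
\item[(iii)] Suppose that $(V,U_0)\indep\eta$, that every cell has positive probability, and that Assumption \ref{ass:est}(i) holds. With sample moments and empirical characteristic functions, the rate in (ii) is $n^{-1/2+o(1)}$.
\end{itemize}
\end{theorem}

The last term in \eqref{eq:score} is the same for all producers in a cell. It cancels when they are compared with one another, and under an exclusion restriction it is estimated at the rate $\sqrt n$. With an endogenous treatment, $\varphi_d(t\mid p)$ is a ratio of derivatives of two regressions on $W$. Part (ii) says that the score inherits the rate of that first step, up to a factor $n^{o(1)}$.

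\section{Counterexamples}\label{sec:counter}

We now show that the main conditions cannot be dispensed with. In the first three examples, $V$, $U_0$ and $\eta$ are independent.

\emph{Two values of $\lambda$.} Let $\sigma\equiv1$, and let $g$ take the values $1$ and $r<1$. This is the situation when participation is the only determinant of inefficiency. Let $U_0$ be standard exponential, and let $V$ be arbitrary. Take iid variables $\xi_0,\xi_1,\dots$, independent of $V$, that equal zero with probability $r$ and are standard exponential otherwise. Their Laplace transform is $(1+rs)/(1+s)$, so a telescoping product gives
\[
U_0\eqd\sum_{j\ge0}r^j\xi_j,\qquad rU_0\eqd\sum_{j\ge1}r^j\xi_j .
\]
Fix an integer $q\ge2$. Let $\tilde U_0$ be the sum of the terms $r^j\xi_j$ with $j\ge0$ divisible by $q$, and let $\tilde V$ be $V$ minus the sum of the other terms. Then $\tilde V\indep\tilde U_0$, zero is in the support of $\tilde U_0$, and
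\[
V-U_0\eqd\tilde V-\tilde U_0,\qquad V-rU_0\eqd\tilde V-r^q\tilde U_0 .
\]
The data therefore cannot tell whether the program multiplies inefficiency by $r$ or by any power $r^q$.

\emph{Noise that is bounded above.} Suppose that $V$ is integrable and has upper endpoint $\bar v<\infty$. Then
\[
Y_c=(m_c+\sigma_c\bar v)+g_c(-U_0)-\sigma_c(\bar v-V).
\]
This is an equivalent structure in which noise and inefficiency have exchanged roles.

\emph{Inefficiency with an infinite mean.} Let $\sigma\equiv1$, and let $U_0$ be positive stable with Laplace transform $\exp(-s^\gamma)$, where $\gamma<1$. It has moments of every order below $\gamma$. Let $U_0'$ be an independent copy, and suppose that $0<\delta<\inf_cg_c^\gamma$. Then $\tilde V=V-\delta^{1/\gamma}U_0'$, $\tilde U_0=U_0$ and $\tilde g=(g^\gamma-\delta)^{1/\gamma}$ define an equivalent structure, however many values $g$ takes. The finite mean of $U_0$ thus cannot be replaced by any lower moment.

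\emph{Inference without an exclusion restriction.} Fix $n$ and $x$. Consider a confidence set for $m(x,1)-m(x,0)$ that has coverage at least $1-\alpha$ under every structure with $\sigma\equiv1$ satisfying Assumptions \ref{ass:basic}--\ref{ass:three}. We claim that it is unbounded with probability at least $1-\alpha$ under any such $\theta$ with $g(x,1)\ne g(x,0)$. The argument follows \citet{bs1956}.

For an integer $q\ge1$, replace $m$ by $m+qg$ and $U_0$ by $U_0+q\xi$, where $\xi$ is an independent Bernoulli variable with $\Pr(\xi=0)=\delta\in(0,1)$. The assumptions still hold, and the sample is unchanged with probability at least $1-n\delta$. Letting $\delta\to0$, we see that under $\theta$ the set contains
\[
m(x,1)-m(x,0)+q\{g(x,1)-g(x,0)\}
\]
with probability at least $1-\alpha$. By Fatou's lemma, it contains infinitely many of these points with probability at least $1-\alpha$. So the exclusion restriction in Theorem \ref{thm:rootn}(ii), which plays no part in identification, cannot simply be dropped for inference.

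\section{Conclusions}\label{sec:concl}

Under the scaling property, separating noise from inefficiency does not require knowing either distribution. Three values of the signal-to-noise ratio identify the frontier and both components of the error, also when producers select into treatment. When the scale of inefficiency varies continuously, their independence can be dropped as well.

For program evaluation, the results show which findings are the most robust. The proportional effect of a program on inefficiency, and differences in scores among comparable producers, can be estimated without distributional assumptions. Inference on a shift of the frontier needs something more, such as a variable that affects efficiency but not technology.

Some questions remain open. Our estimation theory covers homoskedastic noise and discrete covariates, and we have not studied its finite-sample performance. We also have not characterized the distributions for which two values of the signal-to-noise ratio happen to suffice.

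\appendix

\section{Technical derivations}\label{sec:app}

We repeatedly use the following \emph{boundary uniqueness} property. Let a function be continuous on $\{\operatorname{Re}s\ge0\}$ and analytic in the interior. If it vanishes on a nondegenerate segment of the imaginary axis, it vanishes everywhere. This follows from the Schwarz reflection principle and the identity theorem.

\subsection{Proof of Proposition \ref{prop:core}}

\emph{Part (i).} Let $a_c=\sigma_c/\tilde\sigma_c$, and suppose that $a_c>a_{c'}$ for two cells. Fix $\varrho\in(1,a_c/a_{c'})$. Choose $\bar u$ so large that $q=\Pr(U_0\le\bar u)$ and $\tilde q=\Pr(\tilde U_0\le\bar u)$ satisfy $q\tilde q\ge1/\varrho$. Since $V\indep U_0$ and $\tilde U_0\ge0$, we have for every $y$
\[
q\Pr(m_c+\sigma_cV-g_c\bar u>y)\le\Pr(Y_c>y)\le\Pr(\tilde m_c+\tilde\sigma_c\tilde V>y).
\]
Hence $q\Pr(V>v)\le\Pr(\tilde V>a_cv+k_1)$ for a constant $k_1$ and all $v$. The same argument in cell $c'$, with the two structures exchanged, gives $\tilde q\Pr(\tilde V>v)\le\Pr(V>v/a_{c'}+k_2)$. Combining the two,
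\[
q\tilde q\,\Pr(V>v)\le\Pr\bigl(V>(a_c/a_{c'})v+k_3\bigr).
\]
There is therefore $v_0>0$ such that $\varrho\Pr(V>\varrho v)\ge\Pr(V>v)$ for all $v\ge v_0$. By iteration,
\[
\varrho^jv_0\Pr(V>\varrho^jv_0)\ge v_0\Pr(V>v_0)>0\qquad\text{for all }j\ge1 .
\]
But $v\Pr(V>v)\to0$ as $v\to\infty$, because $\max(V,0)$ is integrable. This contradiction proves Part (i).

\emph{An identity used in Parts (ii) and (iii).} Let $\tilde\sigma=\sigma$ and $d_c=(m_c-\tilde m_c)/\sigma_c$. Let $L(s)=E[e^{-sU_0}]$ for $\operatorname{Re}s\ge0$, and define $\tilde L$ in the same way. Equality of the laws in cell $c$ means that
\begin{equation}\label{eq:cf}
e^{id_ct}\varphi_V(t)L(i\lambda_ct)=\varphi_{\tilde V}(t)\tilde L(i\tilde\lambda_ct),\qquad t\in\mathbb R .
\end{equation}
Cross-multiply these equations for two cells $c$ and $c'$, and cancel $\varphi_V\varphi_{\tilde V}$, which is nonzero near the origin. For $s=it$ with $t$ near zero, this gives
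\[
e^{d_cs}L(\lambda_cs)\tilde L(\tilde\lambda_{c'}s)=e^{d_{c'}s}L(\lambda_{c'}s)\tilde L(\tilde\lambda_cs).
\]
By boundary uniqueness, the equation also holds for all real $s>0$, where every factor is positive. Hence
\begin{equation}\label{eq:logL}
d_cs+\log L(\lambda_cs)-\log\tilde L(\tilde\lambda_cs)\quad\text{does not depend on }c .
\end{equation}

Define $\ell(u)=e^{-u}\log L(e^u)$ for $u\in\mathbb R$. This function is smooth. It is nondecreasing, because $\log L$ is convex and vanishes at zero. It lies between $-E[U_0]$ and $0$, by Jensen's inequality and because $U_0\ge0$. Thus $\ell'$ is nonnegative and integrable, and
\[
H(\tau)=\int e^{-i\tau u}\ell'(u)\,du
\]
is continuous. Moreover, $H(0)=0$ only if $\log L$ is linear, that is, only if $U_0$ is constant. Define $\tilde\ell$ and $\tilde H$ in the same way.

Dividing \eqref{eq:logL} by $s=e^u$ shows that
\[
d_c+\lambda_c\ell(u+\log\lambda_c)-\tilde\lambda_c\tilde\ell(u+\log\tilde\lambda_c)
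\]
does not depend on $c$. Differentiate in $u$ and take Fourier transforms. For all $c,c'\in\mathcal C$ and all real $\tau$, we obtain
\begin{equation}\label{eq:key}
(\lambda_c^w-\lambda_{c'}^w)H(\tau)=(\tilde\lambda_c^w-\tilde\lambda_{c'}^w)\tilde H(\tau),\qquad w=1+i\tau .
\end{equation}

\emph{Part (ii).} Take cells $1,2,3$ with distinct values of $\lambda$. Since $H(0)>0$, equation \eqref{eq:key} at $\tau=0$ shows that $\tilde H(0)\ne0$ and that $\tilde\lambda_1,\tilde\lambda_2,\tilde\lambda_3$ are distinct. Put $x_j=\log(\lambda_j/\lambda_1)$ and $\tilde x_j=\log(\tilde\lambda_j/\tilde\lambda_1)$ for $j=2,3$. These four numbers are nonzero.

Near $\tau=0$, neither $H$ nor $\tilde H$ vanishes. Eliminating them from \eqref{eq:key} for the pairs $(2,1)$ and $(3,1)$ gives
\[
(e^{x_2w}-1)(e^{\tilde x_3w}-1)=(e^{x_3w}-1)(e^{\tilde x_2w}-1).
\]
Both sides are entire in $w$ and agree on a segment, so they agree everywhere. The coefficients of $w^2$ give $x_2\tilde x_3=x_3\tilde x_2$, so $\tilde x_j=\gamma x_j$ for some $\gamma\ne0$. The coefficients of $w^3$ then give $x_2+\tilde x_3=x_3+\tilde x_2$, that is, $(1-\gamma)(x_2-x_3)=0$. Since $x_2\ne x_3$, we have $\gamma=1$.

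Thus $\tilde\lambda_j=b\lambda_j$ for $j=1,2,3$ and some $b>0$. Equation \eqref{eq:key} at $\tau=0$ now gives $H(0)=b\tilde H(0)$. Applying it once more to the pair $(c,1)$ gives $\tilde\lambda_c=b\lambda_c$ for every $c\in\mathcal C$.

\emph{Part (iii).} Take two cells with $\lambda_c\ne\lambda_{c'}$. The numbers $\lambda_c^w$ and $\lambda_{c'}^w$ have different moduli, so \eqref{eq:key} gives $H=\tilde H$. Hence $\tilde\ell=\ell-\beta$ for a constant $\beta$. This means that $\tilde L(s)=e^{-\beta s}L(s)$, and so $\tilde U_0\eqd U_0+\beta$.

By boundary uniqueness, $L(it)$ is nonzero for a dense set of real $t$. We may therefore cancel $L$ in \eqref{eq:cf} and use continuity to obtain
\[
\varphi_{\tilde V}(t)=e^{i(d_c+\lambda_c\beta)t}\varphi_V(t)
\]
for all $t$ and all $c\in\mathcal C$. Since $\varphi_V$ is nonzero near the origin, $\alpha=d_c+\lambda_c\beta$ does not depend on $c$, and $\tilde V\eqd V+\alpha$. \qed

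\subsection{Proof of Theorem \ref{thm:main}}
By Assumption \ref{ass:basic},
\begin{equation}\label{eq:liv}
\begin{aligned}
\Pr(Y\le y,Z=1\mid X=x,W=w)&=\int_0^{P(x,w)}\Pr(Y_{(x,1)}\le y\mid\eta=p)\,dp,\\
\Pr(Y\le y,Z=0\mid X=x,W=w)&=\int_{P(x,w)}^1\Pr(Y_{(x,0)}\le y\mid\eta=p)\,dp .
\end{aligned}
\end{equation}
The integrals are continuous in the limit of integration. By Assumption \ref{ass:control}(i), they agree under the two structures for every limit in $I$. Differentiating at each rational $y$ shows that, for each cell $c$, the laws of $Y_c$ given $\eta=p$ and of $\tilde Y_c$ given $\tilde\eta=p$ coincide for almost every $p\in I$. For any finite set of cells, the conditional laws therefore satisfy the standing hypotheses of Proposition \ref{prop:core} at almost every $p\in I$.

Take three cells with distinct values of $\lambda$, and any fourth cell. Choose such a $p$ at which Assumption \ref{ass:three}(i) also holds. Part (i) of the proposition shows that $\tilde\sigma/\sigma$ is the same in all four cells. The fourth cell is arbitrary, so $\tilde\sigma=a\sigma$. After replacing $\tilde V$ by $a\tilde V$ and $\tilde\sigma$ by $\sigma$, Part (ii) shows in the same way that $\tilde g=bg$. Replace $\tilde U_0$ by $b\tilde U_0$ and $\tilde g$ by $g$.

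Part (iii) now gives shifts $\alpha(p)$ and $\beta(p)$ such that, for each cell $c$,
\[
\alpha(p)-\lambda_c\beta(p)=(m_c-\tilde m_c)/\sigma_c\qquad\text{for almost every }p\in I .
\]
Two cells with different $\lambda$ determine $\alpha(p)$ and $\beta(p)$, so both are constant almost everywhere. The law of $\tilde U_0$ given $\tilde\eta\in I$ is then the law of $U_0+\beta$ given $\eta\in I$. Both $U_0$ and $\tilde U_0$ have lower endpoint zero on these events, so $\beta=0$. The theorem follows with $k=-\alpha$. \qed

\subsection{Proof of Theorem \ref{thm:dep}}
We use a one-sided version of the Cram\'er--Wold theorem. Results of this type are classical, and we include the short proof.

\begin{lemma}\label{lem:cw}
Let $(V,U)$ and $(V',U')$ be random vectors with $U$ and $U'$ bounded below. If $V-gU\eqd V'-gU'$ for all $g$ in a nondegenerate interval, then $(V,U)\eqd(V',U')$.
\end{lemma}

\begin{proof}
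Fix $t\neq0$. The function $s\mapsto E[e^{itV-sU}]-E[e^{itV'-sU'}]$ vanishes at $s=itg$ for all $g$ in the interval. By boundary uniqueness, it vanishes on the whole imaginary axis. The joint characteristic functions thus agree for $t\ne0$, and by continuity also for $t=0$.
\end{proof}

By \eqref{eq:liv} at $p_0$ and $p_1$, the two structures imply the same law of $Y_c$ among compliers in every cell. They also imply the same law among always-takers in the cells $(x,1)$, and among never-takers in the cells $(x,0)$. Groups of probability zero can be ignored. In the first two steps, all laws and moments refer to compliers.

\emph{Step 1: the scale function.} Rescale $U_0$ and $\tilde U_0$ to have unit variance, and adjust $g$ and $\tilde g$ accordingly. Put $\gamma_c=g_c-\Cov(V,U_0)$. Then
\[
\Var(Y_c)=v+\gamma_c^2,\qquad\kappa_3(Y_c)=Q(\gamma_c),
\]
where $v$ is a constant and $Q$ is a cubic polynomial with leading coefficient $-\kappa_3(U_0)<0$. The same holds for the second structure. With $\delta=v-\tilde v$, we therefore have
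\[
\tilde\gamma_c^2=\gamma_c^2+\delta,\qquad\tilde Q(\tilde\gamma_c)=Q(\gamma_c).
\]
Write $\tilde Q(\gamma)=Q_0(\gamma^2)+\gamma Q_1(\gamma^2)$, where $Q_0$ and $Q_1\ne0$ are polynomials. Then
\[
\{Q(\gamma)-Q_0(\gamma^2+\delta)\}^2=(\gamma^2+\delta)\,Q_1(\gamma^2+\delta)^2
\]
at every $\gamma=\gamma_c$. These values cover an interval, so this is an identity between polynomials. If $\delta\ne0$, each complex root of $\gamma^2+\delta$ has odd multiplicity on the right and even multiplicity on the left. Hence $\delta=0$, and $\tilde\gamma_c=\pm\gamma_c$ in each cell.

If $\tilde\gamma_c=-\gamma_c$, then $\gamma_c$ is a root of $Q(\gamma)-\tilde Q(-\gamma)$. This cubic has leading coefficient $-\kappa_3(U_0)-\kappa_3(\tilde U_0)\neq0$, so it has at most three roots. Thus, for each $z$, the continuous function $x\mapsto\tilde\gamma_{(x,z)}-\gamma_{(x,z)}$ takes finitely many values. It is constant because $\mathcal X$ is connected. It vanishes wherever $\gamma_{(x,z)}$ is not one of the roots, and such $x$ exist. Therefore $\tilde\gamma=\gamma$, and $\tilde g=g+a$ for a constant $a$.

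\emph{Step 2: the frontier.} Let $V'=\tilde V-a\tilde U_0$, so that $\tilde Y_c=\tilde m_c+V'-g_c\tilde U_0$. The centered versions of $Y_c$ and $\tilde Y_c$ have the same law in every cell. By Lemma \ref{lem:cw}, so do the centered versions of $(V,U_0)$ and $(V',\tilde U_0)$. The lower endpoints of their second coordinates are $-E[U_0]$ and $-E[\tilde U_0]$, so these means are equal. The equation $E[Y_c]=E[\tilde Y_c]$ then gives $\tilde m=m+k$, with $k=E[V]-E[V']$.

\emph{Step 3: the population.} In each of the three groups, $V-gU_0$ and $V'+k-g\tilde U_0$ now have the same law for all $g$ in a nondegenerate interval. By Lemma \ref{lem:cw}, $(V'+k,\tilde U_0)\eqd(V,U_0)$ in each group, and hence in the population. Using population moments,
\[
0=\Cov(V,U_0)=\Cov(\tilde V-a\tilde U_0,\tilde U_0)=-a\Var(\tilde U_0).
\]
So $a=0$, and $E[V]=E[\tilde V]=0$ gives $k=0$. Undoing the rescaling in Step 1 produces the constant $b$. \qed

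\subsection{Proof of Theorem \ref{thm:rootn}}
Fix $c$ and $j$, and write $\Gamma(R)=\int_{J_x}G_j(R,\dot R)\,dw$. The function $G_j$ is infinitely differentiable on the region where $\dot R_0>0$. With probability tending to one, the segments joining $(R,\dot R)(w)$ to $(\hat R,\dot{\hat R})(w)$ lie in a fixed compact subset of that region, and $\hat R_0$ is outside the support of $\omega$ at both ends of $J_x$. On this event, a Taylor expansion around $\hat R$ and an integration by parts give
\[
\Gamma(R)=\Gamma(\hat R)+\int_{J_x}\hat\Delta_j^\top(R-\hat R)\,dw+O(\|\hat R-R\|_1^2).
\]
The remainder is $o_P(n^{-1/2})$. Also, $\|\hat\Delta_j-\Delta_j\|_0=o_P(1)$, because $\|\hat R-R\|_2=o_P(1)$.

Given the first half of the sample, the variables $\hat\zeta_i$ in the second half are iid with mean
\[
\int_{J_x}\hat\Delta_j^\top(R-\hat R)\frac{f_W}{\hat f_W}\,dw=\int_{J_x}\hat\Delta_j^\top(R-\hat R)\,dw+o_P(n^{-1/2}).
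\]
Let $\zeta_i$ be \eqref{eq:infl} with all estimators replaced by the true functions. It has mean zero and finite variance, and the conditional second moment of $\hat\zeta_i-\zeta_i$ is $o_P(1)$. Applying Chebyshev's inequality to each half and averaging, we obtain
\[
\hat K_j(c)-K_j(c)=\frac1n\sum_{i=1}^n\zeta_i+o_P(n^{-1/2}).
\]

It remains to show that the parameters are smooth functions of the $K_j(c)$. Since $B_3\neq0$, we have $B_2>0$. So the numbers $v_j=K_2(j)$ satisfy $A_2<v_1<v_2<v_3$. The left side of \eqref{eq:root} equals
\[
\int_{v_2}^{v_3}(v-A)^{1/2}dv\Big/\int_{v_1}^{v_2}(v-A)^{1/2}dv .
\]
Its logarithmic derivative in $A$ is $(\bar a_1-\bar a_2)/2$, where $\bar a_j$ is the average of $1/(v-A)$ over $[v_j,v_{j+1}]$ with weight proportional to $(v-A)^{1/2}$. This is positive, because $1/(v-A)$ decreases in $v$. Hence \eqref{eq:root} has at most one root whenever $v_1<v_2<v_3$.

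By \eqref{eq:cum}, $A_2$ is a root at the true values. By the implicit function theorem, a root exists near those values and depends smoothly on them. Formulas \eqref{eq:ratio} and \eqref{eq:level} follow from \eqref{eq:cum} and are smooth at the true values. The delta method completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:score}}
We work given $\eta=p$ and omit $p$ from the notation. Constants do not depend on $p$.

\emph{Part (i).} Let $\vartheta(t)$ be the logarithmic derivative of $t\mapsto\varphi_U(-g_ht)$. Independence gives
\[
(\psi_h-\psi_l)(t)=i(m_h-m_l)+\vartheta(t)-r\vartheta(rt).
\]
The series defining $\Lambda$ therefore telescopes, and
\[
\Lambda(t)=\frac{i\rho(m_h-m_l)}{1-r}+\rho\,\vartheta(\rho t).
\]
Differentiating $\varphi_U(-g_ct)$ gives $E[g_cU_0e^{-itg_cU_0}]=i\rho\,\vartheta(\rho t)\varphi_U(-g_ct)$. Hence
\[
E[g_cU_0e^{itY_c}]=\varphi_c(t)\Bigl\{i\Lambda(t)+\frac{\rho(m_h-m_l)}{1-r}\Bigr\}.
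\]
By Assumption \ref{ass:score},
\begin{equation}\label{eq:tail}
|\varphi_c(t)|\,(1+|\Lambda(t)|)\le C_1(1+|t|)^\nu\exp(-|t|^{1/\nu}).
\end{equation}
We may therefore average over $\Pi$ and invert the Fourier transforms. This shows that $f$ is the density of $Y_c$ and that $Sf=N+f\rho(m_h-m_l)/(1-r)$.

\emph{Part (ii).} Write $T$, $M$ and $e$ for $T_n$, $M_n$ and $e_n(p)$. Every fixed power of $T$ is $o(M)$. So Assumption \ref{ass:score} implies that, for large $n$, for $d\in\{h,l\}$ and for $|s|\le|t|\le T$,
\begin{equation}\label{eq:bounds}
|\psi_d(s)|\le M,\qquad|\psi_d'(s)|\le M,\qquad|\varphi_c(t)|\le M|\varphi_d(s)| .
\end{equation}
We claim that $|\varphi_d|\,|\hat\psi_d-\psi_d|\le4Me$ on $[-T,T]$. If $|\varphi_d|\le2e$, this follows from $|\hat\psi_d-\psi_d|\le2M$. Otherwise $|\hat\varphi_d|\ge|\varphi_d|/2$. Projection on a disc that contains $\psi_d$ cannot increase the distance to $\psi_d$, so
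\[
|\hat\psi_d-\psi_d|\le\frac{|\hat\varphi_d'-\varphi_d'-\psi_d(\hat\varphi_d-\varphi_d)|}{|\hat\varphi_d|}\le\frac{2(1+M)e}{|\varphi_d|}.
\]
This proves the claim. Together with \eqref{eq:bounds}, it gives
\begin{equation}\label{eq:stable}
|\varphi_c(t)|\,|\hat\psi_d(s)-\psi_d(s)|\le4M^2e\qquad\text{for }|s|\le|t|\le T .
\end{equation}

With probability tending to one, $\hat r\le(1+r)/2$. Let $\hat\Lambda$ be the estimator of $\Lambda$, and let $\Lambda^*$ be the series formed with $\hat\rho$, $\hat r$ and the true $\psi_h$ and $\psi_l$. Then
\[
\hat\varphi_c\hat\Lambda-\varphi_c\Lambda=(\hat\varphi_c-\varphi_c)\hat\Lambda+\varphi_c(\hat\Lambda-\Lambda^*)+\varphi_c(\Lambda^*-\Lambda).
\]
For $|t|\le T$, the first term is at most $2Me/(1-\hat r)$ in modulus. The second is at most $8M^2e/(1-\hat r)$ by \eqref{eq:stable}, because $|\hat\rho\hat r^jt|\le|t|$. By \eqref{eq:bounds} and termwise differentiation in $(\rho,r)$, the third is at most $C_2M(1+T)(|\hat\rho-\rho|+|\hat r-r|)$.

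Now integrate over $|t|\le T$ and over $\Pi$. By \eqref{eq:tail}, the region $|t|>T$ contributes $o(n^{-1})$. Hence
\[
\sup_y\bigl\{|\hat N-N|(y)+|\hat f-f|(y)\bigr\}=O_P(M^3\epsilon_n)=o_P(1).
\]
Since $N$ is bounded, Part (ii) follows.

\emph{Part (iii).} The observations in cell $d$ are iid copies of $Y_d$, and their number is of order $n$. The sample versions of the $K_j(d)$ are $\sqrt n$-consistent. By the smoothness shown in the proof of Theorem \ref{thm:rootn}, so are $\hat r$ and $\hat\rho$, the latter truncated at one.

For $T\ge1$, any continuously differentiable function $u$ satisfies
\[
\sup_{|t|\le T}|u(t)|^2\le2\int_{-T}^T(|u|^2+|u'|^2)\,dt .
\]
Apply this to $\hat\varphi_d-\varphi_d$ and to its derivative. Given the cell size $n_d$, the integrand has expectation at most $C_3/n_d$, because $E[Y_d^4]<\infty$. Thus $e_n=O_P((T_n/n)^{1/2})$, and Part (ii) applies with $\epsilon_n=(T_n/n)^{1/2}$. \qed

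\end{document}
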